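# When is a GARCH process a stochastic volatility model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A GARCH process differs from a stochastic volatility model by the feedback from its noise to its volatility. We ask whether this feedback can be seen in the returns when the noise law of the stochastic volatility model is not prescribed. We show that a GARCH process with Student innovations has exactly the law of a stochastic volatility model whose noise has non-degenerate modulus. For GARCH(1,1) processes with innovations from the standard symmetric families, such a representation exists if and only if the innovations have an infinite moment. For Gaussian innovations we determine how hard it is to detect the feedback. If the process is persistent and has ARCH coefficient $\alpha$, the logarithm of the necessary sample size is of exact order $1/\alpha$. This remains true when the noise of the competing models is required to be arbitrarily close to Gaussian.

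## 1. Introduction

A *stochastic volatility model* is a process of the form
$$X_t=\sigma_tZ_t,\qquad t\in\mathbb Z, \tag{1.1}$$
in which $(\sigma_t)$ is non-negative and strictly stationary, $(Z_t)$ is i.i.d., and the two sequences are independent. Its main competitor is the GARCH(1,1) process
$$X_t=h_t^{1/2}\eta_t,\qquad h_{t+1}=\omega+\alpha X_t^2+\beta h_t, \tag{1.2}$$
which is driven by a single i.i.d. sequence $(\eta_t)$. A large return is a cause of high volatility in (1.2) and only a symptom of it in (1.1). In both cases the returns are all that is observed.

Extremes once seemed to separate the two mechanisms. Exceedances of a GARCH process come in clusters [2, 14], and those of the classical log-normal stochastic volatility model do not [4, 8]. Mikosch and Rezapour [13] showed that (1.1) can also produce clusters, if the volatility is regularly varying and the noise has lighter tails. They ended by pointing to the lack of efficient methods for telling the models apart.

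The available procedures, for example [9, 10, 12], compare particular parametric families, so a rejection excludes a family rather than a mechanism. The comparisons of high-frequency experiments in [6, 7, 18] also concern specified models. The closest earlier result that we know is the local scale model of Smith and Miller [17] and Shephard [16]. It has Gaussian noise and Student predictive laws whose scale obeys a recursion of type (1.2), but it requires $\omega=0$ and is not stationary.

In this paper we specify neither the volatility nor the noise law in (1.1). One case has to be excluded: if $\eta$ is symmetric, then $X_t=|X_t|\operatorname{sign}(\eta_t)$ is a trivial representation. We therefore call (1.1) *proper* if $|Z|$ is not a.s. constant. Our aim is to decide which GARCH processes are proper stochastic volatility models, and how far the others are from being so. The answer has three parts.

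* **Power law tails.** Every stationary Student GARCH(1,1) process is a proper stochastic volatility model. This extends to higher orders and to a wide class of heavy-tailed innovations (Theorem 3.4). No sample, however long, can then reveal the feedback.
* **Lighter tails.** A GARCH(1,1) process with $\alpha,\beta>0$ is not a proper stochastic volatility model if $\eta$ has all moments and a density that is continuous and positive at zero (Theorem 4.2). For the standard symmetric families this gives a necessary and sufficient condition (Corollary 4.3).
* **Gaussian innovations.** If $1-\beta=O(\alpha)$, then $n$ observations from (1.2) are within total variation distance $ne^{-c/\alpha}$ of a stochastic volatility model, whose noise may be taken as close to Gaussian as we wish. Conversely, $e^{(1/2+o(1))/\alpha}$ observations suffice for a test based on extremes (Theorem 5.6).

Thus, unless the noise law is known exactly, no method for this problem works with a sample size polynomial in $1/\alpha$.

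Both constructions deconvolve the likelihood one coordinate at a time. We control this procedure by the classical method of majorants with shrinking radii. Related questions on extracting independent noise have been studied for binary processes [5] and for quantum Gibbs states [1]. In the Gaussian case we also use the gamma variable of [16, 17] and Williamson's representation of multiply monotone functions [19].

Section 2 contains the positivity criterion behind the constructions. Sections 3, 4 and 5 treat the three parts in turn, and Section 6 lists what remains open.

## 2. Preliminaries

### 2.1. GARCH processes

Throughout, $(\eta_t)$ is i.i.d. with $P(\eta\ne0)>0$. The sequence $X_t=h_t^{1/2}\eta_t$ is strictly stationary, $\eta_t$ is independent of $(X_s)_{s<t}$, and
$$h_t=a_0+\sum_{j\ge1}a_jX_{t-j}^2<\infty. \tag{2.1}$$
Here $a_0>0$, and the $a_j$, $j\ge1$, are non-negative and not all zero. A stationary GARCH($p,q$) process,
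$$h_t=\omega+\sum_i\alpha_iX_{t-i}^2+\sum_j\beta_jh_{t-j},\qquad\omega>0,$$
has this form with $\sum_{j\geq1} a_jz^j=\sum_i\alpha_iz^i/(1-\sum_j\beta_jz^j)$; see [3] for existence. In (1.2) we have $\beta<1$ and $h_t\ge\omega/(1-\beta)$.

To say that $(X_t)$ *is* a stochastic volatility model means that it has the law of one. The letters $c,C$ denote positive constants that may change from line to line.

### 2.2. A positivity criterion

Let $G$ have Taylor series $\sum_m c_mz^m$ at a given point of $\mathbb R^n$. For $\rho\in[0,\infty)^n$ put
$$\|G\|_\rho=\sum_m|c_m|\rho^m .$$
A scalar $\rho$ means that all radii are equal. These seminorms are submultiplicative. If $e_t$ is the $t$th unit vector and $x\geq 0$, the inequality $\rho_t^j+xj\rho_t^{j-1}\le(\rho_t+x)^j$ gives
$$\|G\|_\rho+x\|\partial_tG\|_\rho\le\|G\|_{\rho+xe_t}. \tag{2.2}$$

**Lemma 2.1.** *Let $F$ be real analytic near $y\in\mathbb R^n$, with $F(y)>0$. Let $\ell\ge1$ be an integer, $D_1,\dots,D_n>0$ and $\rho_t=2\ell/D_t$. Suppose that, at $y$,*
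$$\|D_s+\partial_s\log F\|_\rho\le D_s/2,\qquad s=1,\dots,n. \tag{2.3}$$
*Then $\prod_{t=1}^n(-\partial_t)^\ell F(y)>0$.*

*Proof.* Suppose that (2.3) holds for some vector $\rho$ with $\rho_t\ge2/D_t$. Write $G_s=\partial_s\log F$ and $\rho'=\rho-(2/D_t)e_t$. Then $F_1=-\partial_tF=-G_tF$ is positive at $y$, and $\|1/G_t\|_{\rho'}\le2/D_t$ by a geometric series. Since $\partial_sG_t=\partial_tG_s$, we have $\partial_s\log F_1=G_s+\partial_tG_s/G_t$. By (2.2),
$$\|D_s+\partial_s\log F_1\|_{\rho'}\le\|D_s+G_s\|_{\rho'}+\frac2{D_t}\|\partial_tG_s\|_{\rho'}\le\|D_s+G_s\|_\rho\le \frac{D_s}2 .$$
So $F_1$ satisfies (2.3) with $\rho'$, and only the $t$th radius has decreased. The initial radii allow $\ell$ such steps in each coordinate. ∎

For $z\in\mathbb C^n$ we write $|z|=\sum_t|z_t|$. All balls refer to this norm.

**Lemma 2.2.** *If $G$ is analytic and bounded by $M$ on the closed ball of radius $R$ about the expansion point, then $\|G\|_\rho\le2M$ for $\rho\le R/(2en)$.*

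*Proof.* For $|m|=j\geq1$, Cauchy's estimate on the polydisc with radii $Rm_t/j$ gives
$$|c_m|\le MR^{-j}\frac{j^j}{\prod_t m_t^{m_t}}\le M(e/R)^j\,\frac{j!}{m!}.$$
By the multinomial theorem, $\|G\|_\rho\le M\sum_{j\ge0}(en\rho/R)^j\le2M$. ∎

## 3. Innovations with power law tails

We introduce two conditions.

**(A)** There are $j_0\ge1$ and $C_0>0$ such that $a_{i+j}\le C_0a_ia_j$ for all $i,j\ge j_0$.

**(B)** The variable $\eta$ is symmetric, and $\log\eta^2$ has a positive density $g$. The function $\chi=g'/g$ extends to a bounded analytic function on a strip $|\operatorname{Im}z|<\tau$, and $\liminf_{x\to-\infty}\chi(x)>0$.

**Example 3.1.** Condition (A) holds for every ARCH process of finite order. It also holds for every GARCH($p,q$) process with $\beta_1>0$. Indeed, if $\varrho>0$ solves $\sum_j\beta_j\varrho^{-j}=1$, the discrete renewal theorem gives $a_j\sim c\varrho^j$.

Condition (B) holds if $\eta$ has a density proportional to $(1+b|x|^r)^{-m}$, because then
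$$\chi(x)=\frac12-\frac{mr}2\,\frac{be^{rx/2}}{1+be^{rx/2}}.$$
The case $r=2$ covers all Student laws.

### 3.1. The influence of one observation

Fix $n$ and numbers $c_1,\dots,c_n>0$. For $y\in\mathbb R^n$ and $1\le s<t\le n$ put
$$h_t=c_t+\sum_{1\le s<t}a_{t-s}e^{y_s},\qquad x_t=y_t-\log h_t,\qquad \pi_{st}=\frac{a_{t-s}e^{y_s}}{h_t}.$$
Given $(X_s)_{s\le0}$, the vector $(\log X_t^2)_{t=1}^n$ has density
$$F(y)=\prod_{t=1}^ng(x_t),$$
with $c_t$ determined by the past. The share $\pi_{st}$ measures the influence of time $s$ on time $t$. Its sum over $t$ is not bounded uniformly, but it becomes so when the times with small innovations are removed.

**Lemma 3.2.** *Under (A), for all $u>0$ and all $s$,*
$$\sum_{t>s}\pi_{st}1_{\{x_t\ge\log u\}}\le j_0(2+C_0/u).$$

*Proof.* The terms with $t<s+j_0$ contribute at most $j_0$. Split the other non-zero terms into residue classes modulo $j_0$. Let $t_1<t_2<\cdots$ be the times in one class, and write $\pi_i=\pi_{st_i}$. Then
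$$h_{t_k}\ge a_{t_k-s}e^{y_s}+u\sum_{i<k}a_{t_k-t_i}h_{t_i},\qquad h_{t_i}=\frac{a_{t_i-s}e^{y_s}}{\pi_i}.$$
By (A), $1/\pi_k\ge1+(u/C_0)\sum_{i<k}1/\pi_i$. Induction gives $\pi_k\le(1+u/C_0)^{1-k}$, so each class contributes at most $1+C_0/u$. ∎

### 3.2. Deconvolution of the likelihood

**Lemma 3.3.** *Assume (A) and (B). There is $\gamma_0$, independent of $n$ and $(c_t)$, such that for all $\gamma\ge\gamma_0$ and $y\in\mathbb R^n$,*
$$\prod_{t=1}^n(1-\gamma^{-1}\partial_t)F(y)>0 .$$

*Proof.* We have
$$G_s:=\partial_s\log F=\chi(x_s)-\sum_{t>s}\pi_{st}\chi(x_t).$$
Fix $y$, and put $D_s=\gamma-G_s(y)$ and $P_s=\sum_{t>s}\pi_{st}$. Choose $u,\chi_0>0$ with $\chi\ge\chi_0$ on $(-\infty,\log u)$, and let $M$ bound $|\chi|$ on the strip. Lemma 3.2 gives
$$D_s\ge\gamma-C_1+\chi_0P_s, \tag{3.1}$$
where $C_1$ depends only on $g$, $j_0$ and $C_0$.

Let $\rho\le\min(1/5,\tau/10)$ and $\Delta_t(z)=\log h_t(y+z)-\log h_t(y)$. Since
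$$e^{\Delta_t}=1+\sum_{s<t}\pi_{st}(e^{z_s}-1)\quad\text{and}\quad\sum_{s<t}\pi_{st}\le1,$$
we have $\|\Delta_t\|_\rho\le4\rho$. Replacing $y$ by $y+z$ multiplies $\pi_{st}$ by $e^{z_s-\Delta_t}$ and adds $z_t-\Delta_t$ to $x_t$. The $j$th Taylor coefficient of $\chi$ at any real point is at most $M\tau^{-j}$ in modulus. Hence
$$\|e^{z_s-\Delta_t}-1\|_\rho\le10\rho,\qquad\|\chi(x_t+z_t-\Delta_t)-\chi(x_t)\|_\rho\le10M\rho/\tau .$$
It follows that $\|G_s-G_s(y)\|_\rho\le C_2\rho(1+P_s)$, with $C_2=C_2(M,\tau)$.

Fix $\rho$ with $C_2\rho\le\chi_0/2$, and set $\gamma_0=C_1+\chi_0+2/\rho$. For $\gamma\ge\gamma_0$, (3.1) yields $2/D_s\le\rho$ and $\|G_s-G_s(y)\|_\rho\le D_s/2$. Now apply Lemma 2.1 with $\ell=1$ to the function $e^{-\gamma\sum_t y_t}F(y)$. ∎

### 3.3. Main result for power law tails

A stationary sequence $(Y_t)$ is *regularly varying* if, for some $b_n\to\infty$ and every $d$, the measures $nP(b_n^{-1}(Y_1,\dots,Y_d)\in\cdot)$ converge vaguely on $[-\infty,\infty]^d\setminus\{0\}$ to a non-null measure carried by $\mathbb R^d$.

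**Theorem 3.4.** *Assume (A) and (B). Let $\gamma\ge\gamma_0$, and let $(Z_t)$ be i.i.d. with density $\gamma|z|^{2\gamma-1}$ on $[-1,1]$. Then there is a positive strictly stationary sequence $(\sigma_t)$, independent of $(Z_t)$, such that*
$$(X_t)_{t\in\mathbb Z}\stackrel d=(\sigma_tZ_t)_{t\in\mathbb Z}.$$
*If $(X_t)$ is regularly varying, then so is $(\sigma_t)$, with the same normalization $(b_n)$.*

*Proof.* Let $\nu=\prod_t(1-\gamma^{-1}\partial_t)F$, which is positive by Lemma 3.3. For smooth compactly supported $\varphi$,
$$\int\varphi\,\nu=\int F\prod_t(1+\gamma^{-1}\partial_t)\varphi .$$
Take $\varphi(y)=e^{i\langle\xi,y\rangle}\varphi_0(y/R)$, where $\varphi_0$ is a cutoff equal to 1 near the origin, and let $R\to\infty$. The case $\xi=0$ shows that $\nu$ is a probability density. The general case shows that its characteristic function is that of $F$ multiplied by $\prod_t(1+i\xi_t/\gamma)$.

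Averaging over the past, we find that
$$\prod_{t=1}^n(1+i\xi_t/\gamma)\;E\exp\Big(i\sum_{t=1}^n\xi_t\log X_t^2\Big)$$
is a characteristic function for every $n$. These functions are consistent and shift invariant, so they define a stationary sequence $(\log\sigma_t^2)$. Since $\log Z^2$ has characteristic function $(1+i\xi/\gamma)^{-1}$, we obtain $(X_t^2)\stackrel d=(\sigma_t^2Z_t^2)$. In both processes the signs are i.i.d., symmetric and independent of the moduli. This proves the representation.

Next let $\varphi$ be smooth with compact support in $[0,\infty)^d\setminus\{0\}$, and put $\psi=\prod_t(1+(2\gamma)^{-1}x_t\partial_t)\varphi$. Integration by parts gives $E\psi(s_1|Z_1|,\dots,s_d|Z_d|)=\varphi(s)$. Therefore
$$nE\varphi\big(b_n^{-1}(\sigma_t)_{t=1}^d\big)=nE\psi\big(b_n^{-1}(|X_t|)_{t=1}^d\big),$$
and the right side converges. The limit measure is non-null and no mass escapes to infinity, because
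$$P\Big(\max_{1\le t\le d}|X_t|>x\Big)\le P\Big(\max_{1\le t\le d}\sigma_t>x\Big)\le CP\Big(\max_{1\le t\le d}|X_t|>x/2\Big).\qquad∎$$

**Remark 3.5.** GARCH processes are regularly varying under the general conditions of [2]. Theorem 3.4 then produces a regularly varying volatility with lighter-tailed noise, which is the setting of [13]. The tail index, the extremal index and the cluster distribution of the GARCH process are all reproduced without feedback.

## 4. Innovations with all moments

### 4.1. A kurtosis inequality

Independent noise prevents $X_0$ from being almost determined by the other observations. Let $\mathcal F=\sigma(X_s,s<0)$.

**Lemma 4.1.** *Suppose that $E\eta^4<\infty$ and that $(X_t)$ is a proper stochastic volatility model. Then there is $k>1$ such that, for every non-negative measurable function $\Psi$ of $(X_s)_{s\ne0}$,*
$$E[X_0^4\Psi\mid\mathcal F]\,E[\Psi\mid\mathcal F]\ge k^2\big(E[X_0^2\Psi\mid\mathcal F]\big)^2\quad\text{a.s.} \tag{4.1}$$

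*Proof.* In (1.1), $Z_0$ is independent of $\sigma_0$ and $(X_s)_{s\ne0}$ jointly. Since $E[X_0^4\mid\mathcal F]=h_0^2E\eta^4<\infty$, we have $EZ^4<\infty$. Put $k^2=EZ^4/(EZ^2)^2$, which exceeds 1. Then (4.1) is the Cauchy–Schwarz inequality
$$E[\sigma_0^4\Psi\mid\mathcal F]\,E[\Psi\mid\mathcal F]\ge\big(E[\sigma_0^2\Psi\mid\mathcal F]\big)^2.\qquad∎$$

### 4.2. Main result for innovations with all moments

**Theorem 4.2.** *Suppose that $\eta$ has finite moments of all orders.*

1. *If a process (2.1) is a proper stochastic volatility model, then $\log E\eta^{2s}\ge cs^2$ for all large integers $s$. In particular, this is impossible if $Ee^{b|\eta|^r}<\infty$ for some $b,r>0$.*
2. *Suppose that $P(|\eta|\le x)/x$ has a finite positive limit as $x\downarrow0$. Then a GARCH(1,1) process with $\alpha,\beta>0$ is not a proper stochastic volatility model.*

*Proof.* (1) Let $j\ge1$ be minimal with $a_j>0$. Given $\mathcal F$, the variable $h_j$ is a constant multiple of $1+U$, where $U=b\eta_0^2$ and $b>0$ is $\mathcal F$-measurable. Write $E_s$ for expectation under the law of $U$ tilted by $(1+U)^s$. With $\Psi=X_j^{2s}$, (4.1) becomes $E_sU^2\ge k^2(E_sU)^2$. Fix a past for which this holds for all integers $s\geq0$.

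Let $m(s)=E(1+U)^s$. Since $E_sU\ge E_0U>0$,
$$\frac{m(s+2)m(s)}{m(s+1)^2}=1+\frac{\operatorname{Var}_sU}{(1+E_sU)^2}\ge1+(k^2-1)\Big(\frac{E_0U}{1+E_0U}\Big)^2 .$$
Hence $\log m(s)\ge cs^2$ for large $s$. The claim follows from $m(s)\le2^s(1+b^sE\eta^{2s})$. A finite moment $Ee^{b|\eta|^r}$ would instead give $\log E\eta^{2s}=O(s\log s)$.

(2) Assume that a proper representation exists. By (1), $\eta$ is unbounded, and hence so is $h_0$. Put $\lambda=\alpha/\beta$, $U=\lambda\eta_0^2$ and $V=(1+U)\lambda\eta_1^2$. For an integer $T\ge0$ and a bounded continuous $\psi\ge0$, apply (4.1) to
$$\Psi=\psi\Big(\frac{\lambda X_1^2}{\beta h_0}\Big)\prod_{t=2}^{2T+1}x^{-1}1_{\{|X_t|\le x\}} .$$
As $x\downarrow0$, the conditional expectation of the product given $(X_s)_{s\le1}$ converges boundedly to a constant times $\prod_{t=2}^{2T+1}h_t^{-1/2}$, evaluated at $X_2=X_3=\dots=0$. Multiply this limit by $h_0^T$ and let $h_0\to\infty$. It converges boundedly to a constant times $(1+U+V)^{-T}$, while the argument of $\psi$ converges to $V$. Thus, for all real $z$,
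$$E\big[(U^2-2kzU+z^2)\,\psi(V)\,(1+U+V)^{-T}\big]\ge0 .$$

Let $\mu_v$ be the conditional law of $U$ given $V=v$, and put $v'=1+v$. Now write $E_T$ for expectation under $\mu_v$ tilted by $(1+U/v')^{-T}$, and let $m_T=E_TU$. The last display is linear in $\psi$. So for almost every $v$ we have $E_TU^2\ge k^2m_T^2$ for all $T$. Consequently
$$m_{T-1}=\frac{E_T[U(1+U/v')]}{E_T[1+U/v']}\ge m_T\,\frac{v'+k^2m_T}{v'+m_T},$$
which for $m_T>0$ can be rewritten as
$$\frac1{m_T}-\frac1{m_{T-1}}\ge\frac{k^2-1}{v'+k^2m_T}. \tag{4.2}$$

Fix $R$ with $P(3\le U\le R)>0$, and let $v\ge R$. We claim that
$$\mu_v[0,R]\le C\mu_v[0,1]+e^{-v}, \tag{4.3}$$
with $C$ independent of $v$. This is clear if $\mu_v[0,v']<e^{-v}$. Otherwise,
$$L_T:=\int(1+u/v')^{-T}\mu_v(du)\ge2^{-T}e^{-v}.$$
Since $(L_T)$ is log-convex and $L_0=1$, for $T\ge v$ we get
$$1+m_T/v'=L_{T-1}/L_T\le L_T^{-1/T}\le2e .$$
By (4.2), $m_T\le1/2$ for some $T\le Cv'$. For this $T$, Markov's inequality gives $L_T\le2\mu_v[0,1]$. Also $\mu_v[0,R]\le e^{RT/v'}L_T$, and (4.3) follows.

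Integrate (4.3) over $\{V>4x\}$, where $4x\ge R$. With $\phi(x)=P(U>x)$ we obtain
$$\phi(x)\le C\big(\phi(2x)+e^{-4x}\big).$$
All moments of $U$ are finite, so $C^j\phi(2^jx)\to0$ as $j\to\infty$. Iteration therefore gives $\phi(x)=O(e^{-4x})$, which contradicts (1). ∎

**Corollary 4.3.** *Consider (1.2) with $\alpha,\beta>0$. Let $\eta$ have a positive, continuous, symmetric density, and let $\log\eta^2$ have a log-concave density $g$. Suppose that $\chi=g'/g$ extends analytically to a strip $|y|<\tau$ on which $|\chi(x+iy)|\le C(1+|\chi(x)|)$. Then $(X_t)$ is a proper stochastic volatility model if and only if $E|\eta|^s=\infty$ for some $s>0$.*

*Proof.* The function $\chi$ is non-increasing. Since $g(x)\sim ce^{x/2}$ as $x\to-\infty$, we have $\chi(-\infty)=1/2$. If $\chi(+\infty)$ is finite, then some moment of $\eta$ is infinite, (B) holds, and Theorem 3.4 applies. Otherwise all moments are finite, and Theorem 4.2 applies. ∎

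The corollary covers the normal, Laplace, generalized error, Student and generalized Student laws.

## 5. Gaussian innovations

In this section $(X_t)$ is given by (1.2), $\eta$ is standard normal, $\alpha$ is small, and
$$1-\beta\le K\alpha \tag{5.1}$$
for a fixed $K\ge1$. This is the persistent regime. It contains the integrated process and the usual diffusion scaling [15].

For an integer $\ell\ge1$, let $Z^{(\ell)}$ have density proportional to $(1-z^2/(2\ell+1))_+^{\ell-1}$. It has unit variance, and it converges in total variation to the standard normal law as $\ell\to\infty$. Its square is a multiple of a Beta$(1/2,\ell)$ variable.

Let $\mathcal M_\ell$ be the class of laws of vectors $(s_tY_t)$, where the $Y_t$ are i.i.d. Beta$(1/2,\ell)$ and independent of the non-negative random vector $(s_t)$. This class is closed under mixtures, independent concatenation, taking marginals and rescaling of coordinates.

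We divide time into blocks of length $L=2N$ and put
$$\lambda=\alpha/\beta,\qquad\kappa=1/(2\lambda),\qquad\varepsilon=N/\kappa=\lambda L .$$
In the end $\varepsilon$ will be a small constant, so that $N$ is of order $1/\alpha$. We write $\Gamma_a$ for a standard gamma variable with shape $a$. Chernoff's bound gives
$$P(\Gamma_a\notin[a/2,2a])\le2e^{-0.19a}. \tag{5.2}$$

### 5.1. Laplace inversion on a block

For $w,d\in\mathbb C^L$ put $W=\sum_t w_t$, $D=\sum_t d_t$ and $S_t=\sum_{s<t}(w_s+d_s)$. For $|\zeta|>|w|+|d|$ define
$$H(\zeta;w,d)=\Big(1+\frac W\zeta\Big)^\kappa\prod_{t=1}^L\Big(1+\frac{S_t}\zeta\Big)^{-1/2}\exp\Big(-\frac{\kappa w_t}{\zeta+S_t}\Big).$$
Up to elementary factors, $r^{-N}H(r;w,d)$ will be the likelihood of a block started from $r$. The first factor of $H$ cancels the term $-\kappa W/\zeta$ in $\log H$. Therefore
$$|\log H|\le C(\kappa x^2+Nx)\qquad\text{if }x:=\frac{|w|+|d|}{|\zeta|}\le\frac12 . \tag{5.3}$$

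For $a>0$ let
$$k(a;w,d)=\frac1{2\pi i}\oint e^{a\zeta}\zeta^{-N}H(\zeta;w,d)\,d\zeta,$$
where the contour is any circle about zero of radius larger than $|w|+|d|$. Expanding $H$ in powers of $1/\zeta$ and integrating term by term gives
$$\int_0^\infty e^{-ar}k(a;w,d)\,da=r^{-N}H(r;w,d),\qquad r>|w|+|d|. \tag{5.4}$$
For $\Phi$ analytic near the unit circle, put
$$J(\Phi)=\frac1{2\pi i}\oint_{|\xi|=1}e^{N\xi}\xi^{-N}e^{\Phi(\xi)}d\xi .$$
Then $J(0)=N^N/N!\ge e^{N-1}N^{-1/2}$. For $|v|+|v'|<\kappa$ define
$$I(v,v')=J\big(\log H(\cdot\,;v/\kappa,v'/\kappa)\big)/J(0).$$
The function $H$ is homogeneous of degree zero. The substitution $\zeta=N\xi/a$ therefore gives, whenever the right side is defined,
$$k(a;w,d)=\frac{a^{N-1}}{(N-1)!}\,I(aw/\varepsilon,\,ad/\varepsilon). \tag{5.5}$$

**Lemma 5.1.** *There is an absolute constant $\delta_0>0$ such that $J(\Phi)\ne0$ whenever $\Phi$ is analytic and $|\Phi|\le\delta_0N$ on $1/4<|\xi|<4$.*

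*Proof.* Let $\Theta(u)=e^u-u+\Phi(e^u)/N$. On $|\operatorname{Re}u|\le1/2$ the first two derivatives of the last term are $O(\delta_0)$. By Rouché's theorem, $\Theta'$ has a zero $u_*=O(\delta_0)$. Taylor's formula gives
$$\Theta(u_*+i\theta)-\Theta(u_*)=e^{i\theta}-1-i\theta+O(\delta_0\theta^2),\qquad|\theta|\le\pi .$$
Move the contour to $\xi=e^{u_*+i\theta}$. Then $J(\Phi)$ is a non-zero multiple of
$$\int_{-\pi}^\pi\exp\big(N(e^{i\theta}-1-i\theta)+O(\delta_0N\theta^2)\big)\,e^{i\theta}\,d\theta .$$
Without the $O$-term this integral equals $2\pi e^{-N}J(0)\ge2N^{-1/2}$. Since $\cos\theta-1\le-\theta^2/5$, the $O$-term changes it by $O(\delta_0N^{-1/2})$. ∎

**Lemma 5.2.** *For $R\ge1$ there are $\varepsilon_0,N_0$ such that the following hold for $\varepsilon\le\varepsilon_0$ and $N\ge N_0$.*

1. *On the ball $|v|+|v'|\le2RN$ we have $I=e^\Psi$, where $\Psi$ is analytic, real at real points, and $|\Psi|\le N/100$.*
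2. *If $w,d\ge0$ and $W+D\le R\varepsilon r$, then the integrals of $e^{-ar}k^+(a;w,d)$ over $a\in(0,\infty)$ and over $a\in[N/(2r),2N/r]$ both equal*
$$r^{-N}H(r;w,d)\big(1+O(e^{-N/8})\big).$$

*Proof.* (1) On the ball of radius $4RN$, (5.3) bounds $|\log H(\xi;v/\kappa,v'/\kappa)|$ by $CR^2\varepsilon N$ for $|\xi|\ge1/4$. For small $\varepsilon$, Lemma 5.1 shows that $I$ has no zeros on this ball. So $I=e^\Psi$ with $\Psi(0)=0$, and $\Psi$ is real at real points because $I$ is. Estimating the contour integral by its maximum gives
$$\operatorname{Re}\Psi\le CR^2\varepsilon N+\log(e\sqrt N)\le N/200$$
for small $\varepsilon$ and large $N$. The Borel–Carathéodory inequality on complex lines through the origin yields (1).

(2) By (1) and (5.5), $k>0$ for $a\le2N/r$. By (5.3), we may assume that $|\log H|\le N/32$ for $|\zeta|\ge r/4$. Use the contour $|\zeta|=r/2$ when $a\ge2N/r$, and the contour $|\zeta|=2r$ when $a\le N/(2r)$. This gives
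$$\int_{2N/r}^\infty e^{-ar}|k|\,da\le r^{-N}2^Ne^{-N+N/32},\qquad\int_0^{N/(2r)}e^{-ar}|k|\,da\le r^{-N}2^{1-N}e^{N/2+N/32}.$$
Since $H(r;w,d)\ge e^{-N/32}$, each bound is at most $2e^{-N/8}r^{-N}H(r;w,d)$. Now use (5.4). ∎

### 5.2. Deconvolution on a block

**Lemma 5.3.** *Let $M\ge22\ell$ and $0\le x_1\le1/2$, $2\le x_2\le M$. Let $\Psi$ be analytic on the ball $|u|\le3MN$ in $\mathbb C^L$, real at real points, with $|\Psi|\le N/100$. Write $U=\sum_t u_t$. Then the law on $(0,\infty)^L$ with density proportional to*
$$\prod_tu_t^{-1/2}\;e^{-U+\Psi(u)}\,1_{\{x_1N\le U\le x_2N\}} \tag{5.6}$$
*is within total variation distance $O(e^{-N/8})$ of $\mathcal M_\ell$.*

*Proof.* Let $F=e^{-U+\Psi}$, and take $u\ge0$ with $U\le MN$. By Cauchy's estimate, $|\partial_s\Psi|\le1/(100M)$ on the ball of radius $MN$ about $u$. Since $M\ge8e\ell$, Lemma 2.2 gives $\|\partial_s\Psi\|_{2\ell}\le1/2$. Lemma 2.1 with $D_s=1$ then yields
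$$\prod_t(-\partial_t)^\ell F(u)>0,\qquad U\le MN. \tag{5.7}$$

We use a cutoff of Ehrenpreis type [11]. Let $\psi(x)=P(MN+Y>x)$, where $Y$ is a sum of $L\ell+1$ independent uniform variables on $[0,2]$. Then $\psi=1$ on $[0,MN]$, $\psi=0$ on $[2MN,\infty)$, and $\psi\in C^{L\ell}$ with $|\psi^{(j)}|\le1$ for $j\le L\ell$.

Put $\nu=\prod_t(-\partial_t)^\ell\big(F\psi(U)\big)$. Taylor's formula in each coordinate gives
$$\prod_tu_t^{-1/2}\,F(u)\psi(U)=\int_{(0,\infty)^L}\nu(s)\prod_t\frac{u_t^{-1/2}(s_t-u_t)_+^{\ell-1}}{(\ell-1)!}\,ds. \tag{5.8}$$
For fixed $s$, the product on the right is the density of $(s_tY_t)$ multiplied by $\pi^N\prod_ts_t^{\ell-1/2}/\Gamma(\ell+1/2)$. Replacing $\nu$ by $\nu^+$ therefore produces a multiple of a law in $\mathcal M_\ell$.

By (5.7), $\nu$ can be negative only where $MN\le U\le2MN$. There, Cauchy's estimate on a polydisc of radius $\ell$ bounds by $e^{N/100}$ every derivative of $e^\Psi$ of order at most $\ell$ in each variable. Leibniz's rule gives $|\nu|\le3^{L\ell}e^{-U+N/100}$. So the replacement changes (5.8) in $L^1$ by at most
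$$\pi^N3^{L\ell}e^{N/100}P(\Gamma_{N(2\ell+1)}>MN)\le\pi^N3^{2N\ell}e^{N/100}2^{N(2\ell+1)}e^{-MN/2}\le\pi^Ne^{-N}.$$
By (5.2), the left side of (5.8) differs from (5.6) in $L^1$ by at most $2\pi^Ne^{N/100-0.19N}$. Also by (5.2), the integral of (5.6) is at least $\pi^Ne^{-N/100}(1-2e^{-0.19N})$. Normalizing completes the proof. ∎

### 5.3. Joining the blocks

**Lemma 5.4.** *There are $c,C,\alpha_0>0$, depending only on $K$ and $\ell$, with the following property. If $\alpha\le\alpha_0$ and (5.1) holds, then for every $n$ the law of $(X_1^2,\dots,X_n^2)$ is within total variation distance $Cne^{-c/\alpha}$ of $\mathcal M_\ell$.*

*Proof.* Set
$$A=8K+8,\qquad Q=A^2,\qquad M=\max(22\ell,Q),\qquad R=4Q^3+6QM .$$
Take $\varepsilon_0$ from Lemma 5.2, decreased if necessary so that $Q\varepsilon_0\le1/2$ and $e^{(2+K)\varepsilon_0}\le3/2$. Let $N=\lfloor\varepsilon_0\kappa\rfloor$. It suffices to prove the bound $O(Be^{-N/8})$ for $n=BL$, conditionally on $h_1$. We may assume that $Be^{-N/8}$ is small.

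*Step 1: dual variables.* Put
$$\bar h_t=\beta^{-t}h_t,\qquad w_t=\lambda\beta^{-t}X_t^2,\qquad d_t=\omega\beta^{-t-1}.$$
Then $\bar h_{t+1}=\bar h_t+w_t+d_t$ and $\kappa w_t/\bar h_t=\eta_t^2/2$. Moreover, $d_t/\bar h_t\le(1-\beta)/\beta\le K\lambda$.

For $b=1,\dots,B$, let $w^b,d^b$ be the vectors of the $b$th block, with sums $W_b,D_b$. Let $r_1=\bar h_1$ and $r_{b+1}=r_b+W_b+D_b$. The density of $w=(w_t)_{t=1}^n$ is
$$f(w)=\Big(\frac\kappa\pi\Big)^{NB}\prod_tw_t^{-1/2}\;\Big(\frac{r_1}{r_{B+1}}\Big)^\kappa\;\prod_{b=1}^B r_b^{-N}H(r_b;w^b,d^b)\Big(1+\frac{D_b}{r_b+W_b}\Big)^\kappa . \tag{5.9}$$
Here $H(r;w,d)$ is defined by the same formula for all $r>0$ when $w,d\ge0$. Because
$$\log(1+D/x)=\int_0^\infty e^{-xa}(1-e^{-Da})\,\frac{da}a,$$
there are positive measures $m_b$ on $[0,\infty)$ with Laplace transforms $(1+D_b/x)^\kappa$. Define the positive measure
$$\Lambda=\Big(\frac\kappa\pi\Big)^{NB}\prod_tw_t^{-1/2}\;\frac{r_1^\kappa\theta^{\kappa-1}e^{-\theta r_{B+1}}}{\Gamma(\kappa)}\prod_{b=1}^B\Big[e^{-a_br_b-a_b'(r_b+W_b)}k^+(a_b;w^b,d^b)\,da_b\,m_b(da_b')\Big]d\theta\,dw .$$
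We call $\theta$ and the $a_b,a_b'$ the *hidden variables*. On the set
$$\mathcal W=\{W_b+D_b\le R\varepsilon r_b\text{ for all }b\},$$
Lemma 5.2(2) and (5.9) show that the $w$-marginal of $\Lambda$ has density $f(w)(1+O(Be^{-N/8}))$. Given $w\in\mathcal W$, the hidden variables are independent.

Put $\theta_{B+1}=\theta$, $\theta_b=\theta_{b+1}+a_b+a_b'$ and $x_b=\theta_br_b/\kappa$. Let $\Lambda'$ be the restriction of $\Lambda$ to the set on which, for all $b\le B$,
$$\theta_1r_1\ge\kappa/Q,\qquad a_b\ge\varepsilon\theta_b/Q,\qquad a_b+a_b'\le Q\varepsilon\theta_b,\qquad\theta_bD_b\le QN, \tag{5.10}$$
$$N/Q\le\theta_bW_b\le QN. \tag{5.11}$$
Condition (5.10) involves only the hidden variables. Given these, (5.11) constrains each block separately.

*Step 2: $\Lambda'$ is carried by $\mathcal W$.* The constraints give $x_1\ge1/Q$ and
$$x_{b+1}\ge(1-Q\varepsilon)(x_b+\varepsilon/Q).$$
As $Q\varepsilon\le1/2$, induction yields $x_b\ge1/(2Q^2)$. Hence $W_b+D_b\le2Q\varepsilon r_b/x_b\le4Q^3\varepsilon r_b$. It follows that the $w$-marginal of $\Lambda'$ is at most $f(w)(1+O(Be^{-N/8}))$ everywhere.

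*Step 3: $\Lambda'$ has almost full mass.* By (5.2), with probability $1-O(Be^{-N/8})$ under $f$, the sum of $\eta_t^2/2$ over each block lies in $[N/2,2N]$. In that case $\bar h_t$ grows by a factor of at most $e^{(2+K)\varepsilon}\le3/2$ within a block. Therefore
$$N/2\le\kappa W_b/r_b\le3N,\qquad\kappa D_b/r_b\le2KN\qquad\text{for all }b. \tag{5.12}$$
Fix $w$ satisfying (5.12); it belongs to $\mathcal W$. With conditional probability $1-O(Be^{-N/8})$ we have
$$x_{B+1}\in[1/2,2],\qquad a_br_b/N\in[1/2,2],\qquad a_b'r_b/N\le4K+2\qquad\text{for all }b.$$
The first statement is (5.2), and the second is Lemma 5.2(2). The third follows from Markov's inequality, since with $x=r_b+W_b$,
$$Ee^{a_b'x/2}=\Big(\frac{1+2D_b/x}{1+D_b/x}\Big)^\kappa\le e^{2KN}.$$
On this event, the numbers $g_b=(W_b+D_b)/(\varepsilon r_b)$ and $j_b=(a_b+a_b')r_b/N$ lie in $[1/2,A/2]$. They satisfy
$$x_b=\frac{x_{b+1}}{1+\varepsilon g_b}+\varepsilon j_b .$$
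This recursion maps $[1/A,2A]$ into itself, so every $x_b$ lies in that interval. Consequently
$$\frac{a_b}{\varepsilon\theta_b}\ge\frac1{4A},\qquad\frac{a_b+a_b'}{\varepsilon\theta_b}\le\frac{A^2}2,\qquad\frac{\theta_bD_b}N\le4AK,\qquad\frac1{2A}\le\frac{\theta_bW_b}N\le6A .$$
So (5.10) and (5.11) hold, and $\Lambda'$ has mass at least $1-O(Be^{-N/8})$. Together with Step 2, this shows that the normalized $w$-marginal of $\Lambda'$ is within $O(Be^{-N/8})$ of $f$.

*Step 4: conditional independence.* The exponent in $\Lambda$ can be rearranged as
$$\theta r_{B+1}+\sum_b\big(a_br_b+a_b'(r_b+W_b)\big)=\theta_1r_1+\sum_b\big((\theta_b-a_b)W_b+\theta_{b+1}D_b\big).$$
Given hidden variables satisfying (5.10), the blocks are therefore independent under $\Lambda'$. The $b$th block has density proportional to
$$\prod_tw_t^{-1/2}\,e^{-(\theta_b-a_b)W_b}\,k^+(a_b;w^b,d^b)$$
on the set (5.11).

Substitute $u=(\theta_b-a_b)w^b$. By (5.10),
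$$1-a_b/\theta_b\in[1/2,1],\qquad|a_bw^b/\varepsilon|\le2Q|u|,\qquad|a_bd^b/\varepsilon|\le Q^2N .$$
By (5.5) and Lemma 5.2(1), the density of $u$ has the form (5.6), with a function $\Psi$ and a window as required in Lemma 5.3. So each block is within $O(e^{-N/8})$ of an explicit law in $\mathcal M_\ell$. Taking the product over the blocks and mixing over the hidden variables completes the proof. ∎

### 5.4. A test based on extremes

Every proper noise satisfies, for some $\delta>0$,
$$P\big(x\le Z^2\le(1+\delta)x\big)\le1-\delta\qquad\text{for all }x>0. \tag{5.13}$$
In a GARCH process, by contrast, a sufficiently extreme return almost determines the size of the preceding one.

**Lemma 5.5.** *Fix $\delta,\vartheta>0$. Let $\alpha\to0$ under (5.1), and let $n\ge e^{(1/2+\vartheta)/\alpha}$. There is a test, based on $X_1,\dots,X_n$ and $(\omega,\alpha,\beta)$, of all models (1.1) satisfying (5.13) against the GARCH process, whose error probabilities tend to zero uniformly.*

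*Proof.* Compute $\hat h_t$ from the recursion in (1.2), starting at $\hat h_1=\omega/(1-\beta)$. Put $u=\vartheta/2$ and $m=\lceil1/\alpha\rceil$. For odd $t\in[n/2,n-1]$ define
$$E_t=\{\lambda X_{t+1}^2\ge(1+u)^2\beta\hat h_t\},\qquad G_t=\{(1+\delta)^{-1/2}u\le\lambda X_t^2/\hat h_t\le(1+\delta)^{1/2}u\}.$$
Reject (1.1) if $E_t$ occurs at least $m$ times and $G_t$ occurs at $(1-\delta/2)m$ or more of the first $m$ such times.

Under (1.1), condition on $(\sigma_t)$ and reveal $X_{t+1}$ before $X_t$ in each pair. Then $E_t$ is decided before $X_t$ is revealed. By (5.13), $G_t$ has conditional probability at most $1-\delta$. The Azuma–Hoeffding inequality bounds the rejection probability by $e^{-\delta^2m/2}$.

Under (1.2), the ratio $q_t=\hat h_t/h_t\le1$ is non-decreasing, and
$$1-q_t\le\prod_{1\le s<t}(1+\lambda\eta_s^2)^{-1}.$$
So with probability tending to one, $q_t\ge1-\alpha$ for all $t\ge n/2$. Condition on a past before time $t$ for which $q_t\ge1-\alpha$. With $U=\lambda\eta_t^2$ and $U'=\lambda\eta_{t+1}^2$ we have
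$$E_t=\{U'(1+U+O(\alpha))\ge(1+u)^2q_t\}.$$
The pair $(U,U')$ satisfies a large deviation principle on $[0,\infty)^2$ with speed $\kappa$ and rate function $x+x'$. On the set $\{x'(1+x)\ge(1+u)^2\}$ this function has minimum $1+2u$, attained only at $x=u$. Hence, uniformly over such pasts,
$$P(E_t)\ge e^{-\kappa(1+2u+o(1))},\qquad P(G_t^c\mid E_t)\le e^{-c/\alpha}.$$
Since $\kappa\le1/(2\alpha)$, the events $E_t$ occur at least $m$ times with probability tending to one. The probability that $G_t$ fails at one of the first $m$ such times is at most $me^{-c/\alpha}+o(1)$. ∎

### 5.5. Main result for the Gaussian GARCH(1,1) process

For $\delta\in(0,1/3]$, let $\mathcal S_\delta$ be the class of stochastic volatility models whose noise is within total variation distance $\delta$ of the standard normal law. Let $n_\delta$ be the smallest sample size for which some test of $\mathcal S_\delta$ against the given GARCH process has both error probabilities at most $1/3$. The test may use the GARCH parameters.

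**Theorem 5.6.** *Fix $K\ge1$, and consider stationary Gaussian GARCH(1,1) processes with $\omega>0$ and $1-\beta\le K\alpha$.*

1. *For every $\ell\ge1$ there are $c,\alpha_0>0$, depending only on $K$ and $\ell$, with the following property. If $\alpha\le\alpha_0$, there is a stochastic volatility model $(X_t')$ with noise $Z^{(\ell)}$ such that*
$$d_{TV}\big((X_1,\dots,X_n),(X_1',\dots,X_n')\big)\le ne^{-c/\alpha}\qquad\text{for all }n\ge1 .$$
2. *For every $\delta\in(0,1/3]$ there is $c=c(K,\delta)>0$ such that, uniformly as $\alpha\to0$,*
$$\frac c\alpha\le\log n_\delta\le\frac{1/2+o(1)}\alpha .$$

*Proof.* (1) Write the bound in Lemma 5.4 as $Cne^{-2c/\alpha}$, and let $m=\lceil e^{c/\alpha}\rceil$. After attaching independent symmetric signs, we obtain a vector $(\sigma_tZ_t^{(\ell)})_{t=1}^m$ within distance $Cme^{-2c/\alpha}$ of $(X_t)_{t=1}^m$.

Concatenate independent copies of $(\sigma_t)_{t=1}^m$ along $\mathbb Z$, and shift the result by an independent uniform element of $\{1,\dots,m\}$. This gives a stationary volatility sequence. Except with probability at most $n/m$, the times $1,\dots,n$ fall within one copy. Since $(X_t)$ is stationary, the distance in (1) is at most $n/m+Cme^{-2c/\alpha}$. Decreasing $c$ and $\alpha_0$ gives the stated bound.

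(2) Choose $\ell$ so that $Z^{(\ell)}$ is within distance $\delta$ of the standard normal law. By (1), the two error probabilities of any test add up to at least $1-ne^{-c/\alpha}$. This gives the lower bound.

For the upper bound, the density of $\log\eta^2$ is at most $1/4$. For noise in $\mathcal S_\delta$, the probability in (5.13) is therefore at most $5\delta/4\le1-\delta$. Now apply Lemma 5.5 with arbitrarily small $\vartheta$. ∎

**Remark 5.7.** Suppose that $\alpha=\alpha_n=o(1/\log n)$ and that (5.1) holds. Letting $\ell\to\infty$ slowly, we obtain stochastic volatility models whose noise converges to the normal law and whose distance from the GARCH sample tends to zero. This range goes far beyond the diffusion scaling $\alpha\asymp n^{-1/2}$. There is no conflict with the non-equivalence theorem of Wang [18], which concerns one specified diffusion.

## 6. Concluding remarks

Whether the returns identify the feedback in a GARCH process depends on the tail of the innovations. With Student innovations they do not identify it at all. With Gaussian innovations they do, but in the persistent regime the necessary sample size is exponential in $1/\alpha$. The upper bound $e^{(1/2+o(1))/\alpha}$ is, on the logarithmic scale, the waiting time for one squared innovation to exceed $1/\alpha$. Such an innovation is large enough to double the conditional variance in a single step. A procedure that separates the two models with far fewer than $e^{c/\alpha}$ observations must rely on further assumptions about the noise law or the volatility.

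The results have limits. The constant $\gamma_0$ in Theorem 3.4 is large, so the modulus of the noise in the exact representation is concentrated near 1. We have not determined the largest noise that a given process admits. Corollary 4.3 does not cover asymmetric innovations or heavy-tailed innovations with irregular densities. Theorem 5.6 identifies the order of $\log n_\delta$ as $\alpha\to0$, but not the leading constant, and its lower bound is not intended as a numerical bound for fitted parameter values. We do not know whether it remains true without (5.1).
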